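\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the asymptotic formula for the $a$-values
of the Riemann zeta function near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ha and Lee counted asymptotically the solutions of $\zeta(s)=a\neq0$ with
$\Re s>1/2+(\log T)^{-\theta}$ and $T<\Im s<2T$, for $0<\theta<1/13$.
We give a short proof of their theorem which needs no zero-density estimate,
no discrepancy bound and no density function for the random Euler product.
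The proof works for $0<\theta<1/2$ and gives a smaller error term.
\end{abstract}

\section{Introduction}

A basic question about the Riemann zeta function is how often, and where, it
takes a prescribed value. Fix a complex number $a\neq0$. An $a$-value is a root
$\beta_a+i\gamma_a$ of $\zeta(s)=a$, counted with multiplicity. Landau
\cite{BLL} showed that
\begin{equation}\label{eq:landau}
\#\{\beta_a>0,\ 0<\gamma_a<T\}=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T),
\end{equation}
with $4\pi e$ in place of $2\pi e$ when $a=1$. Levinson \cite{Lev} proved that
almost all of these points lie close to the critical line. Their finer
distribution around that line was studied by Selberg, in part under the Riemann
hypothesis; see \cite{Sel} and \cite{Ts}.

To the right of the line the $a$-values are much sparser. Put
\begin{align*}
N_a(\sigma_1,\sigma_2;T)&:=\#\{\sigma_1<\beta_a<\sigma_2,\ 0<\gamma_a<T\},\\
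N_a(\sigma;T,2T)&:=\#\{\beta_a>\sigma,\ T<\gamma_a<2T\}.
\end{align*}
When $1/2<\sigma_1<\sigma_2<1$ are fixed, $N_a(\sigma_1,\sigma_2;T)$ is
asymptotic to a positive multiple of $T$. This is a theorem of Borchsenius and
Jessen \cite{BJ}, which Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} made
quantitative. Ha and Lee \cite{HL} then allowed the abscissa to tend to $1/2$.
We give a simpler proof of their main theorem, in the following stronger form.

\begin{thm}\label{thm:main}
Let $a\neq0$, $0<\theta<1/2$ and $H\geq1$ be fixed, and let
\begin{equation}\label{eq:sigma}
\sigma=\frac12+\delta,\qquad \delta=\frac{h}{(\log T)^{\theta}},\qquad
\frac1H\leq h\leq H.
\end{equation}
Then, for $T\geq3$ and uniformly in $h$,
\[
N_a(\sigma;T,2T)
=\frac{T(\log T)^{\theta}}{8\pi^{3/2}h\sqrt{\theta}\sqrt{\log\log T}}
+O\bigg(\frac{T(\log T)^{\theta}}{\log\log T}\bigg).
\]
\end{thm}

\begin{cor}\label{cor:main}
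Fix $a\neq0$, $0<\theta<1/2$ and $0<h_1<h_2$, and put
$\sigma_i=1/2+h_i/(\log T)^{\theta}$. Then, for $T\geq3$,
\[
N_a(\sigma_1,\sigma_2;T)
=\frac{(h_1^{-1}-h_2^{-1})T(\log T)^{\theta}}
{8\pi^{3/2}\sqrt{\theta}\sqrt{\log\log T}}
+O\bigg(\frac{T(\log T)^{\theta}}{\log\log T}\bigg).
\]
\end{cor}

In \cite{HL} the theorem (with $h=1$) and the corollary are proved for
$\theta<1/13$, with $(\log\log T)^{3/4}$ as the denominator of the error term.
As in \cite{BJ}, \cite{LLR} and \cite{HL}, Littlewood's lemma reduces the count
to a mean value.

\begin{thm}\label{thm:mean}
There is a real constant $C_a$ such that, under the hypotheses of
Theorem~\ref{thm:main} and for large $T$,
\[
\frac1T\int_T^{2T}\log|\zeta(\sigma+it)-a|\,dt
=\frac{\sqrt{\log(1/\delta)+C_a}}{2\sqrt\pi}+\frac{\log|a|}{2}
+O\bigg(\frac{1}{(\log\log T)^{3/2}}\bigg).
\]
\end{thm}

Ha and Lee reach this mean value through the distribution of $\log\zeta$.
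Starting from a zero-density estimate, they extend the discrepancy bound of
\cite{LLR}, which compares $\log\zeta$ with a random model. They then expand the
density function of the model and integrate term by term. Lee \cite{Lee} and
Lamzouri and Lee \cite{LL} have since treated the analogous problem for linear
combinations of $L$-functions. The latter paper obtains a sharper error term in
that setting, again by way of a discrepancy bound and a density function.

Our proof does not determine any distribution function. It has three steps.
First, we need only that $\zeta$ is usually close to $e^R$, where $R$ is a short
sum over prime powers, and this follows by comparing Dirichlet coefficients.
Second, with $R-\log a=x+iy$ and $w=e^{-|x|+iy}$, we have
\begin{equation}\label{eq:split}
\log|e^R-a|=\log|a|+\max(x,0)+\log|1-w|.
\end{equation}
The classical integrals
\begin{equation}\label{eq:fourier}
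|x|=\frac2\pi\int_0^\infty\frac{1-\cos ux}{u^2}\,du,\qquad
\frac{w^k}{k}=\frac1\pi\int_{-\infty}^{\infty}\frac{e^{i(ux+ky)}}{u^2+k^2}\,du
\quad(k\geq1)
\end{equation}
let us average \eqref{eq:split} directly from the characteristic function of
$(x,y)$. The first gives the main term. In the second, the frequency $k$ is
nonzero, so an upper bound is enough. Third, the Poisson--Jensen formula
controls the exceptional $t$, which include those with $\zeta(\sigma+it)$ very
close to $a$.

Several ingredients are borrowed. The use of a truncated exponential and a mean
square in place of zero-density estimates is taken from Radziwi\l\l\ and
Soundararajan \cite{RS}; in our range their mollifier is unnecessary. Computing
the characteristic function from moments is the method of \cite{Ts} and
\cite{LLR}. Part~3 of Proposition~\ref{prop:three} is proved in the manner of
Esseen's concentration inequality \cite{Es}. The idea of treating the
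singularities with Jensen's formula and H\"older's inequality comes from
\cite[Proposition~2.5]{LLR}. The decomposition \eqref{eq:split} and the final
differencing argument are as in \cite{HL}. None of the results of these papers
is assumed in our proofs.

Section~\ref{sec:approx} contains the first step and Section~\ref{sec:char} the
second. In Section~\ref{sec:aval} we carry out the third and prove the results
above.

\section{The approximation of $\zeta(s)$ near the critical line}
\label{sec:approx}

Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are trivial for bounded $T$.
From now on $T$ is large, $\sigma$ is as in \eqref{eq:sigma}, and implied
constants may depend on $a$, $\theta$ and $H$. We write $\E_T$ and $\PP_T$ for
the mean and the probability when $t$ is uniformly distributed on $[T,2T]$.

We use two standard estimates. By \cite[Theorem~4.11]{T},
\begin{equation}\label{eq:afe}
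\zeta(s)=\sum_{n\leq T}n^{-s}+O(T^{-1/2})
\qquad(\Re s\geq1/2,\ T/2\leq\Im s\leq3T),
\end{equation}
and by \cite[Corollary~3]{MV}, for any complex numbers $b_n$,
\begin{equation}\label{eq:mvt}
\int_0^{3T}\Big|\sum_{n\leq T}b_nn^{-it}\Big|^2dt\ll T\sum_{n\leq T}|b_n|^2 .
\end{equation}

Put
\[
\ell=\log\log T,\qquad K=\big\lfloor\tfrac14\sqrt{\log T}\big\rfloor,\qquad
Y=2^K,
\]
and define the sums over prime powers
\[
R(s)=\sum_{p^j\leq Y}\frac{1}{jp^{js}},\qquad
\psi=\sum_{p^j\leq Y}\frac{1}{j^2p^{2j\sigma}}.
\]
A function of $s$ written without its argument is evaluated at $\sigma+it$.
Note that $Y^{6K}\leq\sqrt T$. Since $\delta K\gg(\log T)^{1/2-\theta}$, we also
have
\begin{equation}\label{eq:tail}
\sum_{n>Y}n^{-2\sigma}\leq\frac{Y^{-2\delta}}{2\delta}\ll(\log T)^{-3}.
\end{equation}
Hence, for an absolute constant $C$,
\begin{equation}\label{eq:psi}
\psi=\log\zeta(2\sigma)-\sum_p\sum_{j\geq2}\frac{j-1}{j^2p^{2j\sigma}}+O(\delta)
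=\log\frac1\delta+C+O(\delta).
\end{equation}
In particular $\psi=\theta\ell+O(1)$, and $\E_T|R|^2\ll\ell$ by \eqref{eq:mvt}.

\begin{lem}\label{lem:approx}
We have $\zeta=e^R+O(1/\log T)$ outside a set of probability $O(\ell/\log T)$.
\end{lem}

\begin{proof}
Let
\[
D(s)=\sum_{0\leq k\leq K}\frac{R(s)^k}{k!}=\sum_{n\leq Y^K}\frac{d_n}{n^s}.
\]
This arises from the expansion of
$\exp(\sum_{p,j}j^{-1}p^{-js})=\sum_nn^{-s}$ by deleting terms with positive
coefficients, so $0\leq d_n\leq1$. An integer $n\leq Y=2^K$ has at most $K$ prime
factors, counted with multiplicity. So no term belonging to such an $n$ is
deleted, and $d_n=1$ for $n\leq Y$. Therefore \eqref{eq:afe}, \eqref{eq:mvt} and
\eqref{eq:tail} give $\E_T|\zeta-D|^2\ll(\log T)^{-3}$.

By Chebyshev's inequality, $|\zeta-D|\leq1/\log T$ and $|R|\leq K/6$ outside a
set of probability $O(\ell/\log T)$. When $|R|\leq K/6$, we have
$|e^R-D|\leq\sum_{k>K}(e|R|/k)^k\leq2^{-K}$.
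\end{proof}

\section{Estimates on the characteristic function}\label{sec:char}

Fix a value of $\log a$, and let $x+iy=R-\log a$ and $w=e^{-|x|+iy}$ as in the
introduction. Put
\[
L=\frac{(\log T)^{1/4}}{\ell},\qquad M=\frac{L}{\ell^2},\qquad
N=\Big\lfloor\frac{L}{\ell^4}\Big\rfloor,\qquad V=\psi+2(\log|a|)^2 .
\]
The following proposition is all that we need to know about the distribution
of $R$.

\begin{prop}\label{prop:three}
Let $S=\Re\sum_{1\leq k\leq M}w^k/k$. Then
\begin{enumerate}
\item $\E_T\max(x,0)=\frac12\sqrt{V/\pi}-\frac12\log|a|+O(\ell^{-3/2})$;
\item $\E_TS\ll\ell^{-2}$;
\item $\PP_T\big[\,|1-w|\leq1/(2N)\,\big]\ll N^{-2}$.
\end{enumerate}
\end{prop}

We deduce it from two estimates for $\Phi(u,v):=\E_Te^{i(ux+vy)}$.

\begin{lem}\label{lem:char}
For real $u,v$ with $|u|,|v|\leq L$,
\begin{equation}\label{eq:decay}
\Phi(u,v)\ll e^{-(u^2+v^2)\psi/6}+e^{-K}.
\end{equation}
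Moreover, there is a constant $c=c(a)>0$ such that, for $|u|\leq c$,
\begin{equation}\label{eq:small}
\Re\Phi(u,0)=e^{-u^2V/4}\big(1+O(u^4)\big)+O(e^{-K}).
\end{equation}
\end{lem}

\begin{proof}
Let $r=\sqrt{u^2+v^2}$ and $Q=\Re((u-iv)R)$. Take independent random variables
$X(p)$, uniform on the unit circle, and put
\[
Z=\sum_{p\leq Y}Z_p,\qquad
Z_p=\Re\bigg((u-iv)\sum_{j:\,p^j\leq Y}\frac{X(p)^j}{jp^{j\sigma}}\bigg).
\]
Then $\E Z_p=0$, $|Z_p|\leq2rp^{-\sigma}$ and $\E Z_p^2=r^2\psi_p/2$, where
$\psi_p\asymp p^{-2\sigma}$ is the contribution of the powers of $p$ to $\psi$.

For $k\leq2K$, the power $Q^k$ is a linear combination of functions $(m/n)^{it}$
with $m,n\leq Y^k$, and the moduli of the coefficients sum to at most
$(rY)^k\leq Y^{2k}$. The terms with $m=n$ sum to $\E Z^k$ by unique
factorization. For the others, $\E_T(m/n)^{it}\ll Y^k/T$. Thus
\[
\E_TQ^k-\E Z^k\ll Y^{6K}/T\leq T^{-1/2}.
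\]
By convexity, $\E e^{\pm2Z_p}\leq\cosh(4rp^{-\sigma})\leq\exp(8r^2p^{-2\sigma})$.
Since $r^2\psi\ll K/\ell$, it follows that
\[
\frac{\E Z^{2K}}{(2K)!}\leq4^{-K}\,\E\cosh(2Z)\leq4^{-K}e^{8r^2\psi}\leq e^{-K}.
\]
We apply the inequality
$|e^{i\xi}-\sum_{k<2K}(i\xi)^k/k!|\leq\xi^{2K}/(2K)!$ to $\xi=Q$ and to
$\xi=Z$, and obtain
\begin{equation}\label{eq:product}
\E_Te^{iQ}=\prod_{p\leq Y}\E e^{iZ_p}+O(e^{-K}).
\end{equation}

If $rp^{-\sigma}$ is below a small absolute constant, Taylor's theorem gives
\begin{equation}\label{eq:local}
\E e^{iZ_p}=\exp\Big(-\frac{r^2\psi_p}{4}-\frac i6\E Z_p^3
+O(r^4p^{-4\sigma})\Big).
\end{equation}
For $p>\log T$ we have $rp^{-\sigma}=o(1)$, so this has modulus at most
$e^{-r^2\psi_p/5}$. The other factors in \eqref{eq:product} have modulus at most
$1$, and $\sum_{p\leq\log T}\psi_p\ll\log\ell=o(\psi)$. As
$|\Phi(u,v)|=|\E_Te^{iQ}|$, this proves \eqref{eq:decay}.

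If $v=0$ and $|u|\leq c$ with $c$ small, then \eqref{eq:local} holds for every
$p$. Since $\E Z_p^3$ is real and $O(|u|^3p^{-3/2})$, we get
\[
\Re\Phi(u,0)=e^{-u^2\psi/4+O(u^4)}\cos\big(u\log|a|+O(|u|^3)\big)+O(e^{-K}).
\]
The cosine is $\exp(-\frac12u^2(\log|a|)^2+O(u^4))$, and \eqref{eq:small}
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
1. We have $\frac2\pi\int_0^\infty(1-e^{-u^2V/4})u^{-2}du=\sqrt{V/\pi}$, so the
first formula in \eqref{eq:fourier} gives
\[
\E_T|x|-\sqrt{V/\pi}
=\frac2\pi\int_0^\infty\frac{e^{-u^2V/4}-\Re\Phi(u,0)}{u^2}\,du .
\]
The numerator is $O(\min(u^2\ell,1))$, because $\E_Tx^2\ll\ell$. Hence the
ranges $u<1/L$ and $u>L$ contribute $O(\ell/L)$. By \eqref{eq:small} on
$[1/L,c]$ and \eqref{eq:decay} on $[c,L]$, the rest is
\[
\ll\int_0^\infty u^2e^{-u^2V/4}\,du+e^{-c^2\psi/6}+Le^{-K}\ll\ell^{-3/2}.
\]
It remains to note that $\max(x,0)=(x+|x|)/2$ and $\E_Tx=-\log|a|+O(Y/T)$.

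2. We use the second formula in \eqref{eq:fourier}, with \eqref{eq:decay} for
$|u|\leq L$ and $|\Phi|\leq1$ elsewhere. This gives
\[
|\E_TS|\leq\sum_{1\leq k\leq M}\int_{-\infty}^\infty
\frac{|\Phi(u,k)|}{u^2+k^2}\,du
\ll\sum_{1\leq k\leq M}\Big(e^{-k^2\psi/6}+\frac1L\Big)\ll\ell^{-2}.
\]

3. If $|1-w|\leq1/(2N)$, then $|x|\leq1/N$ and $y$ is within $1/N$ of a multiple
of $2\pi$. In that case both factors of
\[
F=\bigg(\frac1N\int_0^Ne^{iux}\,du\bigg)\bigg(\frac1N\sum_{k=1}^Ne^{iky}\bigg)
\]
have real part at least $\cos1>1/2$. So the probability is at most
$16\,\E_T|F|^2$. Expanding the square and using \eqref{eq:decay}, we find
\[
\E_T|F|^2\leq\frac1{N^2}\sum_{|k|<N}\int_{-N}^N|\Phi(u,k)|\,du\ll\frac1{N^2}.
\qedhere
\]
\end{proof}

\section{The $a$-values to the right of the $1/2$-line}\label{sec:aval}

Let $f(s)=\zeta(s)-a$. The first nonzero term of its Dirichlet series is $1-a$,
or $2^{-s}$ if $a=1$. Fix $A\geq2$ so large that, for $\Re s\geq A$, this term is
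at least twice as large in modulus as the sum of the others. Then $f$ has no
zeros in that half-plane, $|f(A+it)|\asymp1$, and $\arg f(A+it)$ changes by
$O(T)$ on $[T,2T]$.

The next lemma will allow us to discard sets of small measure.

\begin{lem}\label{lem:moment}
For fixed $q\geq1$ we have
$\E_T\big|\log|f|\big|^q\ll_q\delta^{-q}\log T$.
\end{lem}

\begin{proof}
Let $B=A-1/2$. For $T-1\leq\tau\leq2T$ put
\[
g(z)=f(A+i\tau+Bz),\qquad
J(\tau)=\int_0^{2\pi}\log\big(2+|g(e^{i\phi})|\big)\,d\phi .
\]
The function $g$ is holomorphic on $|z|\leq1$, and $|g(0)|\asymp1$. Let $\rho$
run over its zeros in $|z|<1$. Jensen's formula and the inequality
$1-|\rho|\leq\log(1/|\rho|)$ give
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}\big|\log|g(e^{i\phi})|\big|\,d\phi
+\sum_\rho(1-|\rho|)\leq\frac{J(\tau)}{\pi}-\log|g(0)|\ll J(\tau).
\end{equation}
The Poisson--Jensen formula states that, for $|z|<1$,
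\begin{align*}
\log|g(z)|={}&\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{i\phi}-z|^2}
\log|g(e^{i\phi})|\,d\phi\\
&-\frac12\sum_\rho
\log\bigg(1+\frac{(1-|z|^2)(1-|\rho|^2)}{|z-\rho|^2}\bigg).
\end{align*}
Take $z=-1+(\delta+iv)/B$ with $0\leq v\leq\delta$, so that
$g(z)=f(\sigma+i\tau+iv)$ and $1-|z|\asymp\delta$. The Poisson kernel is then
$O(1/\delta)$, and the term belonging to $\rho$ is
\begin{equation}\label{eq:green}
\ll\frac{1-|\rho|}{\delta}\log\Big(2+\frac{\delta}{|z-\rho|}\Big).
\end{equation}
Indeed, if $|z-\rho|\geq(1-|z|)/2$ this follows from $\log(1+\xi)\leq\xi$, and
otherwise it follows from $1-|\rho|\asymp\delta$.

Since $|z-\rho|\geq|v/B-\Im\rho|$, the $q$-th power of the logarithm in
\eqref{eq:green} has mean $O_q(1)$ over $0\leq v\leq\delta$, uniformly in $\rho$.
Minkowski's inequality and \eqref{eq:jensen} therefore give
\[
\frac1\delta\int_0^\delta\big|\log|f(\sigma+i\tau+iv)|\big|^q\,dv
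\ll_q\frac{J(\tau)^q}{\delta^q}
\ll_q\frac1{\delta^q}\int_0^{2\pi}\big(1+|g(e^{i\phi})|^2\big)\,d\phi .
\]
The last step uses H\"older's inequality and $\log^q(2+\xi)\ll_q1+\xi^2$.

Now integrate over $T-1\leq\tau\leq2T$. The left side becomes at least
$T\,\E_T|\log|f||^q$. For each $\phi$, the point $A+i\tau+Be^{i\phi}$ moves along
a vertical segment in $\Re s\geq1/2$. So the right side becomes
$O(\delta^{-q}T\log T)$ by \eqref{eq:afe} and \eqref{eq:mvt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We compare $\log|f|$ with
\[
U=\log|a|+\max(x,0)-S.
\]
Let $\mathcal E$ be the union of the exceptional set of Lemma~\ref{lem:approx}
and the set where $|1-w|\leq1/(2N)$. By that lemma and part~3 of
Proposition~\ref{prop:three},
\[
\PP_T[\mathcal E]\ll\ell^{10}(\log T)^{-1/2}.
\]

Outside $\mathcal E$ we have $|e^R-a|\geq|a||1-w|\gg1/N$ by \eqref{eq:split}, and
hence $\log|f|=\log|e^R-a|+O(N/\log T)$. Since $|w|\leq1$, partial summation
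gives
\[
\sum_{k>M}\frac{w^k}{k}\ll\frac1{M|1-w|}\ll\frac NM\leq\ell^{-2}
\]
there. So \eqref{eq:split} shows that $\log|f|=U+O(\ell^{-2})$ outside
$\mathcal E$.

To bound the contribution of $\mathcal E$, fix $q>3/(1-2\theta)$. By H\"older's
inequality and Lemma~\ref{lem:moment},
\[
\E_T\big[\mathbf 1_{\mathcal E}\big|\log|f|\big|\big]
\ll\frac{(\log T)^{1/q}}{\delta}\,\PP_T[\mathcal E]^{1-1/q}
\ll\ell^{10}(\log T)^{\theta-\frac12+\frac3{2q}}\ll\ell^{-2}.
\]
Also $S\ll\log M\ll\ell$, so $\E_TU^2\ll\ell^2$ and
$\E_T[\mathbf 1_{\mathcal E}|U|]\ll\ell\,\PP_T[\mathcal E]^{1/2}\ll\ell^{-2}$.
Parts 1 and 2 of Proposition~\ref{prop:three} now give
\[
\E_T\log|f|=\E_TU+O(\ell^{-2})
=\frac{\sqrt V}{2\sqrt\pi}+\frac{\log|a|}{2}+O(\ell^{-3/2}).
\]
By \eqref{eq:psi}, this is the theorem with $C_a=C+2(\log|a|)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $I(\alpha)=\E_T\log|f(\alpha+it)|$. For $1/2\leq\alpha_1<\alpha_2\leq A$,
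Littlewood's lemma \cite[\S9.9]{T} states that
\begin{equation}\label{eq:littlewood}
2\pi\int_{\alpha_1}^{\alpha_2}N_a(\alpha;T,2T)\,d\alpha
=T\big(I(\alpha_1)-I(\alpha_2)\big)
+\int_{\alpha_1}^{\alpha_2}\Delta(\alpha)\,d\alpha ,
\end{equation}
where $\Delta(\alpha)$ is the change in $\arg f$ along the polygonal path through
$\alpha+iT$, $A+iT$, $A+2iT$ and $\alpha+2iT$. If a horizontal side meets a zero,
we move it slightly inwards and pass to the limit.

We have $\Delta(\alpha)\ll T$. This was noted above for the vertical side. On a
horizontal side at height $t$ we argue as in \cite[\S9.4]{T}. With
$\lambda=1/f(A+it)$, the function
$\lambda f(z+it)+\overline{\lambda f(\bar z+it)}$ equals $2$ at $z=A$ and is at
most $T^{O(1)}$ in modulus on $|z-A|\leq A$. By Jensen's formula,
$\Re(\lambda f)$ vanishes $O(\log T)$ times on the side, so $\arg f$ changes by
$O(\log T)$ there.

Let $\eta=\ell^{-1/2}$, and take $[\alpha_1,\alpha_2]$ to be either
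$[\sigma-\eta\delta,\sigma]$ or $[\sigma,\sigma+\eta\delta]$. By
Theorem~\ref{thm:mean}, with $2H$ in place of $H$, and the mean value theorem,
\[
\frac{I(\alpha_1)-I(\alpha_2)}{\eta\delta}
=\frac{1+O(\eta)}{4\delta\sqrt{\pi\theta\ell}}
+O\Big(\frac1{\eta\delta\ell^{3/2}}\Big)
=\frac{1}{4\delta\sqrt{\pi\theta\ell}}+O\Big(\frac1{\delta\ell}\Big).
\]
So, by \eqref{eq:littlewood}, the average of $N_a(\alpha;T,2T)$ over either
interval is
\[
\frac{T}{8\pi^{3/2}\delta\sqrt{\theta\ell}}+O\Big(\frac{T}{\delta\ell}\Big).
\]
As $N_a(\alpha;T,2T)$ is nonincreasing in $\alpha$, its value at $\sigma$ lies
between the two averages.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $T/\log T\leq T'\leq T$ we have $\log T'\sim\log T$ and
$\log\log T'=\ell+o(1)$. We may therefore apply Theorem~\ref{thm:main} at height
$T'$, with a suitable fixed $H$, for $\sigma=\sigma_1$ and for $\sigma$
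increasing to $\sigma_2$. The number of $a$-values with
$\sigma_1<\beta_a<\sigma_2$ and $T'<\gamma_a<2T'$ is thus
\[
T'(\log T)^\theta\bigg(\frac{h_1^{-1}-h_2^{-1}}{8\pi^{3/2}\sqrt{\theta\ell}}
+O\Big(\frac1\ell\Big)\bigg).
\]
Sum this over $T'=T/2^j\geq T/\log T$ with $j\geq1$. The $a$-values that are
missed have $\gamma_a\leq2T/\log T$ or lie on one of the $O(\ell)$ dividing
lines. By \eqref{eq:landau} there are $O(T)$ of them.
\end{proof}

\end{document}
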